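\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Codes of Odd Length for the Quantum Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code of $n$ qubits that corrects one erasure has dimension
$(1-\varepsilon)2^{n-2}$, where the gap $\varepsilon$ is positive if $n$ is odd. Since 2007 the smallest gap known for large odd $n$ has been that of the Smolin--Smith--Wehner codes, $\varepsilon\sim\sqrt{2/\pi}\,n^{-1/2}$. We construct codes with $\varepsilon\sim(2/\pi)\,n^{-1/2}$, for which an erasure is corrected with $O(n)$ gates. The order $n^{-1/2}$ is shown to be optimal for codes defined by two checks of the same kind. Together with a second family, we obtain the largest known codes of every odd length $n\ge17$.
\end{abstract}

\maketitle

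\section{Introduction}

Quantum error--correcting codes \cite{Sh95,St96} protect a state by spreading it over many qubits. The redundancy they need depends on how much is known about the noise. If the position of a damaged qubit is known, the error is called an {\it erasure}. In some devices the dominant errors can be converted into erasures \cite{Wu22}.

Grassl, Beth, and Pellizzari \cite{GBP} determined the shortest code that corrects one erasure. Let $K(n)$ be the largest dimension of such a code on $n$ qubits. They proved $K(2)=K(3)=1$ and gave a code of length four and dimension four. For every even length one has $K(n)=2^{n-2}$, but for odd $n\ge7$ the value of $K(n)$ is open \cite{Ra99,Om26}.

For large odd $n$, the best codes we are aware of are those of Smolin, Smith, and Wehner (SSW) \cite{SSW}. They still supply the lower bounds in the table of Angl\`es Munn\'e and Huber \cite{AH26} for the odd lengths from 13 on. Omland \cite{Om26} recently showed that for $n\ge7$ they are optimal among codes fixed pointwise by a nonidentity tensor product of one--qubit unitaries.

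Here we go beyond the SSW codes by using two checks, neither of which is a tensor product. For odd $m$ put
\begin{equation}\label{beta}
\beta_m=\frac{1}{2^{m-1}}\binom{m-1}{(m-1)/2}\sim\sqrt{\frac{2}{\pi m}}.
\end{equation}
The SSW codes have dimension $2^{n-2}(1-\beta_n)$. We obtain three results: (i) for all odd $a$, $b$, and $n\ge ab$,
\begin{equation}\label{main}
K(n)\ge2^{n-2}(1-\beta_a\beta_b),
\end{equation}
which asymptotically reduces the distance to $2^{n-2}$ by the factor $\sqrt{2/\pi}\approx0.80$; (ii) no other choice of two checks of this kind reduces it by more than a further constant factor; (iii) a second family exceeds the SSW codes for every odd $n\ge5$, and all codes known to us for every odd $n\ge17$.

Section~\ref{sec:model} fixes the notation and collects the known bounds. Results (i) and (ii) are proved in Section~\ref{sec:two}, and result (iii) in Section~\ref{sec:five}.

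\section{Correcting One Erasure}\label{sec:model}

We write $X_i$, $Y_i$, $Z_i$ for the Pauli matrices on qubit $i$. For a set $S$ of qubits, $X_S=\prod_{i\in S}X_i$, and similarly for $Z_S$. A code with projector $P$ corrects one erasure if and only if
\begin{equation}\label{cond}
P\sigma P=c_\sigma P
\end{equation}
with a scalar $c_\sigma$ for every one--qubit Pauli matrix $\sigma$ \cite{GBP,KL97}. It is then called an $((n,K,2))$ code, where $K=\tr P$. It is {\it pure} if all $c_\sigma$ vanish. We define its {\it gap} as
$$
\varepsilon=1-K/2^{n-2}.
$$
For odd $n\ge3$ the following is known.

\noindent{\bf (i)} Every code has $\varepsilon\ge1/(n-1)$ \cite[Theorem~2]{Ra99}. Two recent preprints, quoted in \cite{Om26}, sharpen the resulting upper bounds on $K(n)$ to $25$, $109$, $450$, and $1837$ for $n=7,9,11,13$.

\noindent{\bf (ii)} There is a pure $((5,6,2))$ code \cite{RHSS}. A pure code of length $n$ yields one of length $n+2$ with the same gap \cite{Ra99}. Hence the gap $1/4$ is attained for all odd $n\ge5$.

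\noindent{\bf (iii)} The SSW code of length $n$ has gap $\beta_n$ \cite{SSW}.

\noindent{\bf (iv)} Rigby, Olivier, and Jarvis \cite{ROJ} found $((9,100,2))$ and $((11,416,2))$ codes by computer search. Lengthening the latter gives the gap $3/16$ for all odd $n\ge11$.

For odd $n\ge11$ the gap to be improved is therefore
\begin{equation}\label{record}
\min\{\beta_n,\,3/16\}.
\end{equation}

\section{Codes with Two Checks}\label{sec:two}

\subsection{Conditions on the Checks}

The four--dimensional code of \cite{GBP} is the common fixed space of $X^{\otimes4}$ and $Z^{\otimes4}$. At odd length $X^{\otimes n}$ and $Z^{\otimes n}$ anticommute. We restore commutativity by modifying both checks with Boolean functions. The resulting codes belong to the general frameworks of \cite{AC08,CSSZ}, where a code is a sum of joint eigenspaces of commuting Pauli operators.

Throughout this section $n\ge3$ is odd and $W=Y^{\otimes n}$. For $x\in\{\pm1\}^n$ let $x^i$ be $x$ with coordinate $i$ negated. A function $f$ on $\{\pm1\}^n$ is {\it even} if $f(-x)=f(x)$. Its mean is denoted by $\bar f$, and we put
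$$
f_i(x)=\tfrac12\bigl(f(x)+f(x^i)\bigr).
$$
A function with values $\pm1$ is called {\it admissible} if $f_i\ge0$ for all $i$, i.\,e., if it never equals $-1$ at two neighboring points.

We abbreviate the operator $f(X_1,\ldots,X_n)$ by $f(X)$, and likewise for $Z$. The product $X_SZ_T$ is traceless unless $S=T=\emptyset$. Hence any two functions $u,v$ satisfy
\begin{equation}\label{trace}
\tr\bigl(u(X)v(Z)\bigr)=2^n\,\bar u\,\bar v.
\end{equation}

\medskip\noindent{\bf Definition 1 (Two--check codes)}
{\em Let $f,g:\{\pm1\}^n\to\{\pm1\}$ be even functions such that $F=f(X)$ and $G=g(Z)$ commute. The two--check code ${\cal Q}(f,g)$ is the range of
\begin{equation}\label{proj}
P=\tfrac14(1+WF)(1-WG).
\end{equation}}

Conjugation by $W$ negates every $X_i$ and every $Z_i$, so it fixes $F$ and $G$. Thus $W$, $F$, $G$ are commuting Hermitian involutions, and $P$ is a projector.

\medskip\noindent{\bf Theorem 1}
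{\em The code ${\cal Q}(f,g)$ has dimension $2^{n-2}(1-\bar f\bar g)$. If $f$ and $g$ are admissible, it is pure and corrects one erasure. Conversely, if it corrects one erasure, then either $f$ and $g$, or $-f$ and $-g$, are admissible.}

\medskip\noindent{\bf Proof:}
The operator $X_i$ commutes with $F$ and anticommutes with $W$, so it anticommutes with $WF$. Similarly, $Z_i$ anticommutes with $WG$. Therefore $WF$ and $WG$ are traceless, and
\begin{equation}\label{xz}
PX_iP=PZ_iP=0.
\end{equation}
The dimension follows from (\ref{trace}) and
\begin{equation}\label{expand}
4P=1+WF-WG-FG.
\end{equation}

The code is the sum of two joint eigenspaces,
\begin{align*}
{\cal Q}_+&:\quad (W,F,G)=(+1,+1,-1),\\
{\cal Q}_-&:\quad (W,F,G)=(-1,-1,+1).
\end{align*}
Let $f$ and $g$ be admissible. The error $Y_i$ takes the joint eigenvector of $X_1,\ldots,X_n$ with eigenvalues $x$ to the one with eigenvalues $x^i$. Hence it maps the eigenspace $F=-1$ into the eigenspace $F=+1$. In the same way it maps $G=-1$ into $G=+1$. It also commutes with $W$. So $W=G=+1$ on $Y_i{\cal Q}_+$, while $W=-1$ and $F=+1$ on $Y_i{\cal Q}_-$. Both spaces are orthogonal to the code, which gives $PY_iP=0$.

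For the converse assume (\ref{cond}). The operators $WF$ and $WG$ are combinations of Pauli strings of weight $n$. The operator $FG$ is a combination of strings $X_SZ_T$ with $|S|$ and $|T|$ even. None of these strings is proportional to $Y_i$. Thus $\tr(PY_i)=0$, and hence $PY_iP=0$. Together with (\ref{xz}), this shows that the four projectors $\sigma P\sigma$, $\sigma\in\{1,X_i,Y_i,Z_i\}$, are mutually orthogonal. By (\ref{expand}) their sum is
$$
1-\tfrac14(F+Z_iFZ_i)(G+X_iGX_i)=1-f_i(X)g_i(Z).
$$
So $f_i(X)g_i(Z)$ is positive semidefinite. In particular it is Hermitian, and its two factors commute.

By (\ref{trace}), any eigenprojector of $f_i(X)$ has a nonzero product with any eigenprojector of $g_i(Z)$. It follows that
$$
f_i(x)g_i(z)\ge0\qquad\mbox{for all $x$, $z$, and $i$.}
$$
Rains' bound from Section~\ref{sec:model} gives $\bar f\bar g>0$. After negating both functions if necessary, $\bar f>0$ and $\bar g>0$. The mean of $g_i$ is $\bar g$, so $g_i$ takes a positive value. This forces $f_i\ge0$, and by symmetry $g_i\ge0$. \hfill$\Box$

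\medskip
The gap is thus a {\it product} of two means. The SSW codes correspond to the case $g=1$, in which only one factor is small. We shall make both factors small while keeping $F$ and $G$ commuting.

\subsection{Codes on a Grid}

For odd $m$ and $x\in\{\pm1\}^m$ define
$$
\phi_m(x)=\begin{cases}
+1&\mbox{if } |x_1+\ldots+x_m|\equiv1\pmod4,\\
-1&\mbox{if } |x_1+\ldots+x_m|\equiv3\pmod4.
\end{cases}
$$
Up to a sign this is the product of parity and majority. The words with $\phi_m=-1$ are those used in \cite{SSW}.

\medskip\noindent{\bf Lemma 2}
{\em The function $\phi_m$ is even and admissible, and its mean is $\beta_m$.}

\medskip\noindent{\bf Proof:}
Evenness is clear. If the coordinates other than $x_i$ sum to zero, then $\phi_m(x)=\phi_m(x^i)=1$. Otherwise negating $x_i$ changes the absolute value of the sum by two, and $\phi_m(x)+\phi_m(x^i)=0$. The first case has probability $\beta_m$. \hfill$\Box$

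\medskip
Let $a$, $b$, and $n\ge ab$ be odd. We distribute the qubits over a grid with $a$ rows and $b$ columns so that each cell holds an odd number of them. For instance, one cell may hold $n-ab+1$ qubits and every other cell one. Put
$$
A_r=\prod_{i\in\text{row }r}X_i,\qquad
B_s=\prod_{i\in\text{column }s}Z_i.
$$
With one qubit per cell, these are the usual representatives of the logical operators of the Bacon--Shor code \cite{Sh95,Ba06}. The {\it grid code} is defined by (\ref{proj}) with
\begin{equation}\label{grid}
F=\phi_a(A_1,\ldots,A_a),\qquad G=\phi_b(B_1,\ldots,B_b).
\end{equation}

\medskip\noindent{\bf Theorem 3}
{\em The grid code is a pure $((n,K,2))$ code with
$$
K=2^{n-2}(1-\beta_a\beta_b).
$$}

\noindent{\bf Proof:}
We have $F=f(X)$, where $f(x)$ is $\phi_a$ applied to the $a$ row products of $x$. Each row holds an odd number of qubits, so negating $x$ negates all row products. Negating one coordinate negates exactly one row product. For uniform $x$ the row products are independent uniform signs. By Lemma~2, $f$ is therefore even and admissible, with $\bar f=\beta_a$. The same argument for the columns gives $G=g(Z)$ with $g$ even, admissible, and $\bar g=\beta_b$.

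Every row meets every column in an odd number of qubits. Hence $B_s$ anticommutes with all of $A_1,\ldots,A_a$, and
$$
B_sFB_s=\phi_a(-A_1,\ldots,-A_a)=F.
$$
So $F$ commutes with every $B_s$, and thus with $G$. Theorem~1 now applies. \hfill$\Box$

\medskip
The $n\times1$ grid gives the SSW code up to local unitaries. The $3\times3$ grid has gap $1/4$, and the $3\times5$ grid has gap $3/16$. The $3\times7$ grid has gap $5/32\approx0.156$, compared with $\beta_{21}\approx0.176$. For long codes we use a square grid.

\medskip\noindent{\bf Corollary 4}
{\em For every odd $n\ge11$,
$$
K(n)\ge2^{n-2}\left(1-\frac{2}{\pi(\sqrt n-3)}\right).
$$}

\noindent{\bf Proof:}
Let $a=b$ be the largest odd integer not exceeding $\sqrt n$. Then $a\ge3$ and $a-1>\sqrt n-3$. The standard estimate $4^{-k}\binom{2k}{k}\le(\pi k)^{-1/2}$ gives $\beta_a^2\le2/(\pi(a-1))$. \hfill$\Box$

\medskip
By (\ref{beta}), the ratio of this gap to the previous one in (\ref{record}) tends to $\sqrt{2/\pi}$.

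These codes can be decoded efficiently. After an erasure at position $i$ it suffices to measure the orthogonal projectors $\sigma P\sigma$, $\sigma\in\{1,X_i,Y_i,Z_i\}$, and to apply the $\sigma$ that is found. Since $\phi_a$ and $\phi_b$ are even, these projectors are functions of the commuting Pauli operators $W$, $A_rA_{r+1}$, and $B_sB_{s+1}$. The total weight of these operators is at most $5n$, so their eigenvalues can be written coherently into ancillas with $O(n)$ gates. From them $\sigma$ is computed reversibly by counting, which takes $O(\sqrt n\log n)$ gates for the square grid. The eigenvalues carry encoded information, so all ancillas except the two that hold $\sigma$ are uncomputed before the measurement.

\subsection{No Two--Check Code has a Gap of Smaller Order}

We now show that the exponent in Corollary~4 cannot be improved within Definition~1. For $u:\{\pm1\}^n\to\mathbb{R}$ we write $u(x)=\sum_S\hat u(S)\prod_{i\in S}x_i$, and $\E$ denotes an expectation.

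First we bound the Fourier coefficients of an admissible function in terms of its mean. The proof follows the semigroup approach \cite{Le94} to isoperimetric inequalities of Talagrand's type \cite{Ta93,EKLM}.

\medskip\noindent{\bf Lemma 5}
{\em Let $f$ be admissible and $\lambda(x)=x_1\cdots x_nf(x)$. For every set $M$ of coordinates,
$$
\sum_{S:\,S\cap M\ne\emptyset}\hat\lambda(S)^2\le\pi\sqrt{|M|}\,\bar f.
$$}

\noindent{\bf Proof:}
We may assume $m=|M|\ge1$. Put $D_iu(x)=(u(x)-u(x^i))/2$. Then $|D_i\lambda|=f_i\in\{0,1\}$. Let $s=\sum_{k\in M}f_k$, so that $\E s=m\bar f$.

If $f_i(x)=1$, then $f(x)=f(x^i)=1$. For every $k$ this gives $f_k(x)+f_k(x^i)=1+f_i(x^k)\ge1$. Summing over $k\in M$, we obtain for all $x$
\begin{equation}\label{heavy}
|D_i\lambda(x)|\le\frac{s(x)+s(x^i)}{m}.
\end{equation}

Fix $0<\rho<1$. Let $\xi_i$, $i\in M$, be independent signs of mean $\rho$, and let $\xi_i=1$ for $i\notin M$. With $x\xi$ denoting the coordinatewise product, define
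$$
u(x)=\E_\xi\lambda(x\xi)=\sum_S\rho^{|S\cap M|}\hat\lambda(S)\prod_{i\in S}x_i.
$$
Comparing both sides on monomials shows that, for $i\in M$,
$$
D_iu(x)=\frac{\rho}{1-\rho^2}\,\E_\xi\bigl[(\xi_i-\rho)\lambda(x\xi)\bigr].
$$
The variables $(\xi_i-\rho)/\sqrt{1-\rho^2}$ are orthonormal, and $|\lambda|=1$. Bessel's inequality and the Cauchy--Schwarz inequality therefore give, for every $x$,
\begin{equation}\label{bessel}
\sum_{i\in M}|D_iu(x)|\le\frac{\rho\sqrt m}{\sqrt{1-\rho^2}}.
\end{equation}

Using (\ref{heavy}), the symmetry $|D_iu(x)|=|D_iu(x^i)|$, and (\ref{bessel}), we find
\begin{align*}
\sum_S|S\cap M|\,\rho^{|S\cap M|}\hat\lambda(S)^2
&=\sum_{i\in M}\E\bigl[D_i\lambda\,D_iu\bigr]\\
&\le\frac2m\,\E\Bigl[s\sum_{i\in M}|D_iu|\Bigr]\\
&\le\frac{2\rho\sqrt m\,\bar f}{\sqrt{1-\rho^2}}.
\end{align*}
Dividing by $\rho$ and integrating over $0<\rho<1$ proves the lemma. \hfill$\Box$

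\medskip
The requirement that $F$ and $G$ commute couples the estimates for $f$ and $g$.

\medskip\noindent{\bf Theorem 6}
{\em Every two--check code of odd length $n$ that corrects one erasure has gap greater than $1/(16\sqrt n)$.}

\medskip\noindent{\bf Proof:}
By Theorem~1 the gap is $\bar f\bar g$, and we may take $f$ and $g$ admissible. The operators $X_{S'}Z_{T'}$ are linearly independent. Hence $FG=GF$ implies that $|S'\cap T'|$ is even whenever $\hat f(S')\hat g(T')\ne0$. For such sets $|S'|$ and $|T'|$ are even as well. Their complements meet in
$$
n-|S'|-|T'|+|S'\cap T'|
$$
points, which is an odd number.

Let $\lambda=x_1\cdots x_nf$ and $\mu=x_1\cdots x_ng$. Multiplication by $x_1\cdots x_n$ replaces each Fourier index by its complement. So every $S$ with $\hat\lambda(S)\ne0$ meets every $T$ with $\hat\mu(T)\ne0$. Choose a smallest set $S_0$ with $\hat\lambda(S_0)\ne0$, and let $d=|S_0|\ge1$. Since $\sum_T\hat\mu(T)^2=1$, Lemma~5 for $g$ and $M=S_0$ yields
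\begin{equation}\label{gbound}
1\le\pi\sqrt d\;\bar g.
\end{equation}

Next let $M$ contain each coordinate independently with probability $1/d$. It meets any set of size at least $d$ with probability at least $1-e^{-1}$. Moreover $\E\sqrt{|M|}\le\sqrt{n/d}$. Averaging Lemma~5 for $f$ over $M$ gives
\begin{equation}\label{fbound}
1-e^{-1}\le\pi\sqrt{n/d}\;\bar f.
\end{equation}
The product of (\ref{gbound}) and (\ref{fbound}) is $\bar f\bar g\ge(1-e^{-1})/(\pi^2\sqrt n)$, and $(1-e^{-1})/\pi^2>1/16$. \hfill$\Box$

\section{Lengthened Five--Qubit Codes}\label{sec:five}

The grid codes first improve on (\ref{record}) at $n=21$. In this section we combine the $((5,6,2))$ code with the weight classes of \cite{SSW}. The gain is asymptotically smaller, but it starts at $n=17$ and holds at every odd length from there on.

Let $n=m+4$ with $m$ odd. The first $m$ qubits are called the {\it block}. Consider the six Pauli operators
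$$
\begin{array}{ccccccc}
R_1&=&Z^{\otimes m}&Z&Z&Z&Z\\
R_2&=&Z^{\otimes m}&X&Y&Y&X\\
R_3&=&Y^{\otimes m}&X&Z&X&Y\\
R_4&=&Y^{\otimes m}&Y&X&Z&X\\
R_5&=&X^{\otimes m}&Z&X&Y&Y\\
R_6&=&X^{\otimes m}&Y&Y&X&Z.
\end{array}
$$
For $m=1$ they are the strings of weight five in the projector of \cite{RHSS}. Each of the five columns contains each letter twice, and any two rows agree in exactly one column. Hence the $R_j$ commute and their product is $\pm1$. Replacing $R_1$ by $-R_1$ if necessary, we take the product to be $-1$.

Each $R_j$ fixes or negates $X_1+\ldots+X_m$ under conjugation, so it commutes with
$$
H=|X_1+\ldots+X_m|.
$$
The joint eigenspaces $V(S,h)$ are labeled by the eigenvalue $h\in\{1,3,\ldots,m\}$ of $H$ and by the set $S\subseteq\{1,\ldots,6\}$ of indices with $R_j=-1$. The size of $S$ is odd.

\medskip\noindent{\bf Lemma 7}
{\em For every $S$ of odd size, $V(S,h)$ has dimension $\binom{m}{(m-h)/2}$.}

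\medskip\noindent{\bf Proof:}
We claim that for a nonempty proper subset $J$ of $\{1,\ldots,6\}$, the product $R_J=\prod_{j\in J}R_j$ is nonscalar in at least three columns. Passing to the complement, we may assume $|J|\le3$. The cases $|J|=1,2$ are immediate. If $|J|=3$, the three pairs of rows agree in three different columns, and in each of these the product is nonscalar.

Thus $R_J$ has a traceless factor outside the block. It follows that $\tr(R_J\Pi_h)=0$, where $\Pi_h$ projects onto the eigenspace $H=h$. In the expansion of $\Pi_h\prod_j(1\pm R_j)/2$, only the empty and the full product contribute to the trace. The dimension is therefore $\frac{1}{32}\tr\Pi_h$, and $\tr\Pi_h=16\cdot2\binom{m}{(m-h)/2}$. \hfill$\Box$

\medskip
Among the sets of odd size let
\begin{align*}
{\cal T}&=\{S:\ 1\in S,\ 2\notin S\},\\
{\cal T}'&=\{S:\ 1\notin S,\ 2\notin S\}.
\end{align*}
Both families have eight members. Define
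\begin{align*}
{\cal C}_1&=\bigl\{\{1\},\ldots,\{6\}\bigr\},\\
{\cal C}_3&=\bigl\{S\in{\cal T}:\ \{5,6\}\not\subseteq S\bigr\},\\
{\cal C}_h&={\cal T}'\quad\mbox{for }h=5,9,13,\ldots,\\
{\cal C}_h&={\cal T}\quad\mbox{for }h=7,11,15,\ldots
\end{align*}

\medskip\noindent{\bf Theorem 8}
{\em For every odd $n\ge5$, the sum of the spaces $V(S,h)$ with $S\in{\cal C}_h$ is a pure $((n,K,2))$ code with
$$
K=2^{n-2}-2\binom{n-3}{(n-5)/2}.
$$
Its gap is $\frac{n-3}{n-2}\,\beta_n$.}

\medskip\noindent{\bf Proof:}
A one--qubit Pauli error commutes with the two $R_j$ that carry its letter in its column, and anticommutes with the other four. Let $\Delta$ be the set of these four indices. The error replaces $S$ by the symmetric difference $S\triangle\Delta$. We distinguish three cases.

\begin{enumerate}
\item The error is $X$ in the block, or it acts outside the block. Then $h$ is unchanged and $\Delta\ne\{3,4,5,6\}$. Two members of ${\cal C}_1$ differ in at most two elements. Two members of ${\cal T}$, or of ${\cal T}'$, differ in a subset of $\{3,4,5,6\}$. Hence no two members of any ${\cal C}_h$ differ by $\Delta$.

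\item The error is $Y$ or $Z$ in the block, and we consider a transition between levels $h$ and $h+2$ with $h\ge3$. Here $\Delta$ is $\{1,2,5,6\}$ or $\{3,4,5,6\}$, so the parity of $|S\cap\{1,2\}|$ is preserved. This parity is odd on ${\cal T}$ and even on ${\cal T}'$. Thus the error does not connect ${\cal C}_h$ and ${\cal C}_{h+2}$.

\item The error is $Y$ or $Z$ in the block, and the transition involves level $1$. Such an error changes $X_1+\ldots+X_m$ by $\pm2$, so the other level is $1$ or $3$. Two singletons do not differ by $\Delta$. If $\{j\}\triangle\Delta\in{\cal T}$, the parity argument forces $j\in\{1,2\}$. But then $\{j\}\triangle\Delta$ contains $5$ and $6$, so it is not in ${\cal C}_3$.
\end{enumerate}

Every one--qubit Pauli error therefore maps the code to an orthogonal space. We have $|{\cal C}_1|=|{\cal C}_3|=6$, and $|{\cal C}_h|=8$ otherwise. By Lemma~7,
\begin{align*}
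K&=8\cdot2^{m-1}-2\binom{m}{(m-1)/2}-2\binom{m}{(m-3)/2}\\
&=2^{m+2}-2\binom{m+1}{(m-1)/2}.
\end{align*}
With $n=2k+1$, the ratio of the gap to $\beta_n$ is $4\binom{2k-2}{k-2}/\binom{2k}{k}=(2k-2)/(2k-1)$. \hfill$\Box$

\medskip\noindent{\bf Corollary 9}
{\em For every odd $n\ge17$ there is a pure code whose gap is smaller than $\min\{\beta_n,3/16\}$.}

\medskip\noindent{\bf Proof:}
The gap in Theorem~8 is smaller than $\beta_n$. It equals $4^{-l}\binom{2l}{l-1}$ with $l=(n-3)/2$. Increasing $l$ by one multiplies it by $(4l^2+6l+2)/(4l^2+8l)\le1$. At $n=17$ it is $3003/16384<3/16$. \hfill$\Box$

\medskip
Table~\ref{tab} lists the first new dimensions.

\begin{table}[h]
\caption{Lower bounds on $K(n)$. The previous values are given by (\ref{record}). At $n=17$ this is the lengthened code of \cite{ROJ}, which exceeds the entry $26\,333$ in \cite{AH26}. The others are SSW codes.}\label{tab}
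\begin{ruledtabular}
\begin{tabular}{rrrl}
$n$ & previous & new & construction\\
\hline
17 & 26\,624 & 26\,762 & Theorem 8\\
19 & 106\,762 & 108\,192 & Theorem 8\\
21 & 431\,910 & 442\,368 & $3\times7$ grid\\
23 & 1\,744\,436 & 1\,769\,472 & $3\times7$ grid\\
25 & 7\,036\,530 & 7\,208\,960 & $5\times5$ grid\\
27 & 28\,354\,132 & 28\,966\,912 & $3\times9$ grid
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}

The SSW codes are not optimal at any odd length $n\ge5$, and the leading term of their gap is not optimal either. Taking one check from the rows of a grid and the other from its columns lowers the coefficient of $n^{-1/2}$ from $\sqrt{2/\pi}$ to $2/\pi$.

We have not determined $K(n)$, and our codes do not improve the known ones for $n\le15$. Theorem~6 applies only to two--check codes. For unrestricted codes it remains open whether the smallest gap has order $n^{-1/2}$, the order $n^{-1}$ allowed by Rains' bound, or an order in between.

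\end{document}
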